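# Electric dipole transitions of heavy quarkonium in pNRQCD at relative order $v^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the model-independent description of electric dipole transitions of weakly coupled quarkonium from relative order $v^2$ to relative order $v^4$. We derive the complete photon coupling to this order, including a non-Abelian one-loop correction to the dipole operator, two-body operators and recoil. For $2P\to1S$ transitions all new terms are evaluated in closed form. We also obtain the next-to-leading M2/E1 ratios and the leading E3/E1 ratio.

## 1 Introduction

Photon transitions between P- and S-wave levels are among the main decay modes of quarkonium below the open-flavor threshold. They test both the wave functions and the coupling of a bound heavy quark to light. Experiments now resolve more than total rates: CLEO and BESIII have measured the magnetic quadrupole (M2) admixture in $\chi_{c1,2}\to J/\psi\,\gamma$ and constrained the electric octupole (E3) amplitude [1, 2].

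In potential models, the $v^2$ corrections to the E1 rates were given in [3], and exchange operators were studied in [4]. The leading M2 amplitudes are known from [5], and the effect of S–D and P–F mixing on the multipoles from [6]. A systematic treatment uses potential non-relativistic QCD (pNRQCD) [7], which separates the scales $m\gg mv\gg mv^2$. After its application to M1 transitions [8], the E1 rates were derived at relative order $v^2$ in [9, 10] and evaluated for bottomonium in [11]. We know of no published model-independent result beyond that order.

Here we go two orders further for $n^3P_J\to n'^3S_1\,\gamma$ and $n^1P_1\to n'^1S_0\,\gamma$. The transition operator is Eq. (12), and the rate is given by Eqs. (13) and (16). As in [9, 10], corrections to the matrix element of $\mathbf r$ from higher-order potentials and color-octet states are collected in a quantity $R$, which we do not evaluate. The multipole ratios (20) and (21) are independent of $R$ and fully explicit.

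## 2 The photon couplings in NRQCD and pNRQCD

### 2.1 NRQCD and power counting

We consider one heavy flavor of pole mass $m$ and charge $q=ee_Q$, and three massless flavors. The charges of the latter sum to zero, so the photon does not couple to their loops. We assume $mv^2\gg\Lambda_{QCD}$, $v\sim\alpha_s$ and $n\ne n'$, so that the photon energy is of order $mv^2$. We write

$$a=C_F\alpha_s,\quad \mathbf x_{1,2}=\mathbf R\pm\tfrac12\mathbf r,\quad \mathbf p_{1,2}=\tfrac12\mathbf P\pm\mathbf p,\quad \mathbf S=\tfrac12(\boldsymbol\sigma_1+\boldsymbol\sigma_2),\quad\boldsymbol\Delta=\boldsymbol\sigma_1-\boldsymbol\sigma_2 .$$

Let $\mathcal A^\mu=\pm qA^\mu_{em}+gA^\mu$, with field strengths $\boldsymbol{\mathcal E},\boldsymbol{\mathcal B}$, and let $\boldsymbol\pi=\mathbf p-\boldsymbol{\mathcal A}$. The relevant tree-level NRQCD Hamiltonian of each particle is

$$
\begin{aligned}
H={}&\mathcal A^0+\frac{\boldsymbol\pi^2-\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}}{2m}-\frac{\boldsymbol\nabla\cdot\boldsymbol{\mathcal E}+\boldsymbol\sigma\cdot(\boldsymbol{\mathcal E}\times\boldsymbol\pi-\boldsymbol\pi\times\boldsymbol{\mathcal E})}{8m^2}\\
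&-\frac{\boldsymbol\pi^4-\{\boldsymbol\pi^2,\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}\}-\boldsymbol{\mathcal E}^2}{8m^3}+\frac{3\{\mathbf p^2,\boldsymbol\sigma\cdot\boldsymbol{\mathcal E}\times\mathbf p\}}{32m^4}+\dots
\end{aligned}\tag{1}
$$

This is the Foldy–Wouthuysen Hamiltonian of [12], with its $\dot{\boldsymbol{\mathcal E}}$ term traded for $\boldsymbol{\mathcal E}^2/8m^3$ by a unitary transformation. Hard loops multiply the photon's magnetic coupling by $c_F^{em}=1+\kappa$ and its spin-orbit coupling by $c_S^{em}=1+2\kappa$, where $\kappa=O(\alpha_s)$ [10].

A coupling with $i$ powers of $\alpha_s$, $j$ powers of $1/m$ and $l$ powers of the photon or total momentum is suppressed by $v^{i+j+l}$ relative to $q\,\mathbf r\cdot\mathbf E_{em}$. To connect P and S waves, $l$ must be even for $\mathbf E_{em}$ and odd for $\mathbf B_{em}$. We will see that there are no soft corrections for $j\le1$. Besides the one-body terms of (1), we then need:

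- order $1/m^2$: the magnetic couplings at $O(\alpha_s)$, and the coupling to a uniform electric field through $O(\alpha_s^2)$;
- order $1/m^3$: the coupling to a uniform electric field at $O(\alpha_s)$.

An ultrasoft loop with two vertices $\mathbf r\cdot g\mathbf E$ has relative order $\alpha_sv^2$. Replacing one of its vertices by one suppressed by a single power of $v$ reverses the parity in $\mathbf r$ and gives zero. Through order $v^4$, ultrasoft gluons therefore accompany only the coupling $q\,\mathbf r\cdot\mathbf E_{em}$, whose coefficient is one for singlet and octet [10]. They belong to $R$.

The rest-frame singlet Hamiltonian through relative order $v^2$ is [7]

$$
h=\frac{\mathbf p^2}{m}-\frac{\mathbf p^4}{4m^3}-\frac ar-\frac{a\,\mathbf p\cdot\mathbf w}{2m^2}+\frac{3a\,\mathbf L\cdot\mathbf S}{2m^2r^3}+\frac{a\,S_{12}}{4m^2r^3}+\dots,\qquad \mathbf w=\frac1r\big(\mathbf p+\hat{\mathbf r}(\hat{\mathbf r}\cdot\mathbf p)\big).\tag{2}
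$$

Here $S_{12}=6(\mathbf S\cdot\hat{\mathbf r})^2-2\mathbf S^2$, and the omitted terms depend only on $r$ and $\mathbf S^2$.

### 2.2 Matching through order $1/m^2$

We use the quantum-mechanical matching of [13]. Let $x_\mu$, $\mu=1,\dots,6$, be the positions of the pair, and let $|0\rangle$ be the static ground state, with energy $E_0(x)$. Let $G=(H^{(0)}-E_0)^{-1}$ act on the excited static states. With $D_\mu$ the gluonic covariant derivative, denote the excited components of $D_\mu|0\rangle$ and $D_\mu D_\mu|0\rangle$ by $u_\mu$ and $U$.

At first order in $1/m$, a state $|0\rangle\psi$ acquires an admixture $W\psi$. It solves $H^{(0)}W-WE_0=(U+2u_\mu\partial_\mu)/2m$, up to a chromomagnetic term. Hence

$$
W=s_\mu\partial_\mu+s_0,\qquad s_\mu=\frac{Gu_\mu}{m},\qquad s_0=\frac{GU}{2m}+\frac{G^2u_\mu\,\partial_\mu E_0}{m}+\text{spin term}.\tag{3}
$$

We normalize with $1-W^\dagger W/2$ and make no further rotation of $\psi$ through order $1/m^2$. This defines our scheme, for the potentials as well as for the photon couplings.

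Photon fields and spins commute with the projector on $|0\rangle$. So at orders $m^0$ and $1/m$ the couplings are those of NRQCD, as found in [10]. The vector potential enters $W$ only through $\partial_\mu$. At order $1/m^2$ the derivatives appear at most quadratically, as $\partial_\mu f_{\mu\nu}\partial_\nu$ with $f$ real and symmetric. The magnetic couplings of the potentials thus follow from minimal substitution.

The scalar potential couples to the transformed position $x_\mu+\delta x_\mu$, where $\delta x_\mu=\frac12(W^\dagger[x_\mu,W]+\text{h.c.})$. Using $[x_\mu,W]=-s_\mu$ we find

$$
2m^2\delta x_\mu=\partial_\nu N^{(2)}_{\mu\nu}-\mathrm{Re}\langle u_\mu|G^2|U\rangle-2N^{(3)}_{\mu\nu}\partial_\nu E_0,\qquad N^{(n)}_{\mu\nu}=\mathrm{Re}\langle u_\mu|G^n|u_\nu\rangle .\tag{4}
$$

The spin term of $s_0$ would give a momentum-independent operator linear in the spins, which time reversal forbids.

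### 2.3 The dipole operator at one loop

We evaluate the soft part of (4) through order $g^4$, in Coulomb gauge and dimensional regularization. We have $D_\mu=\partial_\mu-igA_\mu$. The position-dependent parts of $|0\rangle$ that matter are $\phi_2$ and $\phi_3$. The state $\phi_2$, of order $g^2$, is a pair of gluons or light quarks created by the Coulomb field of either source. The state $\phi_3$, of order $g^3$, is one gluon created by both sources.

The following terms do not contribute.

- Terms involving only one source are scaleless.
- Suppose the sources are linked by a single line with a transverse end, with any self-energy and vertex corrections. Then $N^{(2)}$ is transverse. Also $\langle u|G^2|U\rangle=0$, because no transverse vector can be built from one momentum. This removes the whole order $\alpha_s$.
- The terms quadratic in $\phi_2$ combine to $\frac12\partial_\mu\langle\partial_\nu\phi_2|G^2|\partial_\nu\phi_2\rangle$. Both derivatives $\partial_\nu$ select the same source, so this vanishes.
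- The two-gluon part of $\partial_\mu\phi_2$ is antisymmetric in color and is orthogonal to $A_\nu A_\nu|0\rangle$.

Four contributions to $2m^2\delta\mathbf x_1$ remain. We quote them in units of $\alpha_s^2\hat{\mathbf r}/r$, and use

$$\int\!\frac{d^3\ell}{(2\pi)^3}\,e^{i\boldsymbol\ell\cdot\mathbf r}\,\frac{\delta^{ij}-\hat\ell^i\hat\ell^j}{\ell^4}=\frac{X^{ij}}{32\pi},\qquad X^{ij}=r(\hat r^i\hat r^j-3\delta^{ij}).$$

**(a) The last term of (4).** One-gluon exchange gives $N^{(3)}_{ij}=-aX^{ij}/16$ in the quark–antiquark block. With $E_0=-a/r$, the contribution is $C_F^2/4$.

**(b) Octet energy.** The intermediate energy is $\ell+\Delta V$, with $\Delta V=C_A\alpha_s/2r$. This adds $-2\Delta V\,N^{(3)}$ to $N^{(2)}$. Since $\partial_jX^{ij}=0$, the contribution is $2N^{(3)}_{ij}\partial_j\Delta V$, which is $-C_FC_A/8$.

**(c) Rescattering.** A gluon emitted and absorbed by the quark scatters off the Coulomb field of the antiquark. The color matrices of the two sources commute, so in every time ordering the gluon sees the static potential $V_g=-C_A\alpha_s/(2|\boldsymbol\rho+\mathbf r|)$. Here $\boldsymbol\rho$ is measured from the quark.

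The gluon propagator $\mathcal G$ changes by $-2\omega\,\mathcal GV_g\mathcal G$. Positive and negative frequencies contribute equally to the $\omega$-derivative of this change at $\omega=0$, and half of that derivative is the change of the $G^2$ moment. With $\mathcal G^{ij}(\omega=0)=(\delta^{ij}+\hat\rho^i\hat\rho^j)/8\pi\rho$,

$$\delta N^{(2)}_{ij}=-g^2C_F\int d^3\rho\;\frac{\delta^{ij}+3\hat\rho^i\hat\rho^j}{64\pi^2\rho^2}\,V_g .$$

Now $\partial_j[(\delta^{ij}+3\hat\rho^i\hat\rho^j)/\rho^2]=\partial_i\rho^{-2}$ and $\boldsymbol\nabla\!\int d^3\rho\,\rho^{-2}|\boldsymbol\rho+\mathbf r|^{-1}=-4\pi\hat{\mathbf r}/r$. The contribution is $-C_FC_A/8$.

**(d) Terms with $\phi_3$.** The part of the Coulomb kernel linear in $\mathbf A$ acts on the singlet as $ig^3C_AT_1^b\int d^3y\,\mathbf A^b\cdot\varphi_1\boldsymbol\nabla\varphi_2$, where $\varphi_i=1/4\pi|\mathbf y-\mathbf x_i|$. Applying $-G$ gives $\phi_3$. The overlap of $G^2\phi_3$ with $-ig\mathbf A^b(\mathbf x)T_1^b|0\rangle$ is

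$$
\mathbf Y=\frac{g^4C_FC_A}{2}\int_{l,l'}\frac{i\,\mathbf l'_\perp}{\ell^4\,l^2\,l'^2}\,e^{i(\boldsymbol\ell\cdot\mathbf x-\mathbf l\cdot\mathbf x_1-\mathbf l'\cdot\mathbf x_2)},\qquad\boldsymbol\ell=\mathbf l+\mathbf l',\tag{5}
$$

where $\int_l=\int d^3l/(2\pi)^3$ and $\perp$ means transverse to $\boldsymbol\ell$. In (4) the terms with $\partial_\nu\partial_\nu\phi_3$ cancel. Since $\boldsymbol\nabla_x\cdot\mathbf Y=0$, we are left with

$$
\begin{aligned}
&\big[(\boldsymbol\nabla_x\cdot\boldsymbol\nabla_1)\mathbf Y+\boldsymbol\nabla_1(\boldsymbol\nabla_1\cdot\mathbf Y)\big]_{x=x_1}-\big[\boldsymbol\nabla_1(\boldsymbol\nabla_2\cdot\mathbf Y)\big]_{x=x_2}\\
&\qquad=\frac{g^4C_FC_A}{2}\int_Qe^{i\mathbf Q\cdot\mathbf r}\,\frac{i\mathbf Q}{Q^4}\int_\ell\frac{Q_\perp^2(\ell^2-2Q^2)}{\ell^4(\boldsymbol\ell-\mathbf Q)^2}.
\end{aligned}\tag{6}
$$

Up to scaleless terms, $Q_\perp^2=-(\ell^2-Q^2)^2/4\ell^2$. The integral $\int_\ell\ell^{-2n}(\boldsymbol\ell-\mathbf Q)^{-2}$ equals $1/8Q$ for $n=1$ and vanishes for $n=0,2,3$. So the inner integral in (6) is $Q/8$. Using $\int_Qe^{i\mathbf Q\cdot\mathbf r}\,i\mathbf Q/Q^3=-\hat{\mathbf r}/2\pi^2r$, the contribution is $-C_FC_A/2$.

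As a check, the same vertex gives $\frac12\langle u_\mu|u_\mu\rangle=-C_FC_A\alpha_s^2/2r^2$, the known $1/m$ potential [13].

Adding (a)–(d) and using $\delta\mathbf x_2=-\delta\mathbf x_1$, we obtain

$$
\delta\mathbf r=\frac{C_F(C_F-3C_A)\,\alpha_s^2}{4m^2r}\,\hat{\mathbf r}.\tag{7}
$$

### 2.4 Two-body operators of order $\alpha_s/m^3$

At this order a single gluon is exchanged, so the calculation is Abelian. We follow the treatment of photon exchange in light atoms [12], with uniform external forces $\mathbf F_1=-\mathbf F_2=\mathbf F=q\mathbf E_{em}$. We write the result as $-\mathbf F\cdot\mathbf d$. There are three sources.

**(i) The $\boldsymbol{\mathcal E}^2$ term.** The product of the external and Coulomb forces contributes $a\hat{\mathbf r}/2m^3r^2$ to $\mathbf d$.

**(ii) The spin-orbit term.** It contains $\boldsymbol\sigma_i\cdot(\mathbf F_i\times g\mathbf A+g\dot{\mathbf A}\times\mathbf p_i)/4m^2$. Removing $\dot{\mathbf A}$ by a unitary transformation gives $\boldsymbol\sigma_i\cdot(\mathbf F_i\times g\mathbf A)/2m^2$, plus terms independent of $\mathbf F$. Here we insert the field of the other particle,

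$$g\mathbf A(\mathbf x_1)=\frac a{2m}\Big(\mathbf w-\frac{\boldsymbol\sigma_2\times\hat{\mathbf r}}{r^2}\Big),\qquad g\mathbf A(\mathbf x_2)=-\frac a{2m}\Big(\mathbf w-\frac{\boldsymbol\sigma_1\times\hat{\mathbf r}}{r^2}\Big).$$

**(iii) Retardation.** The $\omega^2$ term of the transverse propagator gives the Hamiltonian $-\iint\dot j_1^i\,X^{ij}\,\dot j_2^j/32\pi$. The currents $\mathbf j_i$ are the color convection and spin currents, and each evolves with its one-particle Hamiltonian. The part linear in $\mathbf F$ comes from $\dot{\mathbf p}_i=\mathbf F_i$ in one current and free motion in the other:

$$
\frac{a}{8m^2}\,\mathbf F_1\cdot i\Big[\frac{\mathbf p_2^2}{2m},\,X\mathbf p_2+2\boldsymbol\sigma_2\times\hat{\mathbf r}\Big]+(1\leftrightarrow2).\tag{8}
$$

These prescriptions also fix the scheme for the potentials of order $\alpha_s/m^4$. They do not affect (7), since the remaining freedom is a rotation of order $1/m^3$. Including (7), the two-body dipole operator is

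$$
\mathbf d=\delta\mathbf r+\frac a{2m^3}\bigg[\frac{(2\mathbf S^2-1)\hat{\mathbf r}-\{\mathbf S\cdot\hat{\mathbf r},\mathbf S\}}{r^2}+\mathbf S\times\mathbf w\bigg]+\frac{ia}{8m^3}\big[\mathbf p^2,\,X\mathbf p-2\,\mathbf S\times\hat{\mathbf r}\big].\tag{9}
$$

### 2.5 Multipole expansion and recoil

We work in the Breit frame, where the initial and final quarkonia have momenta $\mathbf k/2$ and $-\mathbf k/2$. The emitted photon has $\mathbf E_{em}=\boldsymbol\epsilon\,e^{-i\mathbf k\cdot\mathbf x}$ and $\mathbf B_{em}=\mathbf b\,e^{-i\mathbf k\cdot\mathbf x}$, with $\mathbf b=\hat{\mathbf k}\times\boldsymbol\epsilon$. We set $z=\hat{\mathbf k}\cdot\mathbf r$.

As in [10], we extract a straight electromagnetic Wilson line between the quarks. The scalar potentials then become $-q\int_{-1/2}^{1/2}ds\;\mathbf r\cdot\mathbf E_{em}(\mathbf R+s\mathbf r)$. The momenta shift by

$$
\delta\mathbf p=-\frac{iqk}{12}\Big(z-\frac{k^2z^3}{40}\Big)\mathbf r\times\mathbf b+\dots,\qquad\delta\mathbf P=q\,\mathbf r\times\mathbf b+\dots\tag{10}
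$$

The shift $\delta\mathbf p$ is inserted in (2). Terms with $\{\mathbf P,\delta\mathbf P\}$ vanish in this frame. However, the outer factors $\mathbf p_i^2$ of the $\boldsymbol\pi_i^4$ terms contain $\pm\mathbf k\cdot\mathbf p/2$, with opposite signs on the two sides. They leave $q[\mathbf L\cdot\mathbf b,\mathbf k\cdot\mathbf p]/8m^3=iqk\,\boldsymbol\epsilon\cdot\mathbf p/8m^3$.

A moving state is $e^{i\mathbf P\cdot\mathbf R}e^{i\chi}$ times the state at rest, where [14]

$$
\chi=\frac{\{\mathbf P\cdot\mathbf r,\mathbf P\cdot\mathbf p\}}{16m^2}-\frac{\boldsymbol\Delta\cdot(\mathbf p\times\mathbf P)}{8m^2}.\tag{11}
$$

The first term has order $v^4$ and commutes with $\boldsymbol\epsilon\cdot\mathbf r$, so it drops out. The second has order $v^3$ and changes the total spin. It therefore contributes only together with the M1 coupling $-q\boldsymbol\Delta\cdot\mathbf b/2m$, through an anticommutator. Higher corrections to $\chi$ are beyond our accuracy. Using $\{\Delta^i,\Delta^j\}=8\delta^{ij}-4\{S^i,S^j\}$, we find

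$$-\frac{iqk}{8m^3}\big[2\,\boldsymbol\epsilon\cdot\mathbf p+\{\mathbf S\cdot\mathbf b,\mathbf S\cdot(\mathbf p\times\hat{\mathbf k})\}\big].$$

Finally we expand the spin terms of (1) at $\pm\mathbf r/2$. The coupling between rest-frame P and S states is then $-q\mathcal T$, with

$$
\begin{aligned}
\mathcal T={}&\boldsymbol\epsilon\cdot\mathbf r\Big(1-\frac{k^2z^2}{24}+\frac{k^4z^4}{1920}\Big)+\boldsymbol\epsilon\cdot\mathbf d\\
&-\frac{ik}{12m}\Big[\Big(1-\frac a{2mr}\Big)\{z,\mathbf b\cdot\mathbf L\}-\frac{k^2}{40}\{z^3,\mathbf b\cdot\mathbf L\}-\frac{\{\mathbf p^2,\{z,\mathbf b\cdot\mathbf L\}\}}{4m^2}\Big]\\
&-\frac{ik}{2m}\,\mathbf S\cdot\mathbf b\,\Big[c_F^{em}z-\frac{k^2z^3}{24}-\frac{\{\mathbf p^2,z\}}{4m^2}\Big]+\frac{ika\,z}{8m^2r^3}\,\mathbf S\cdot\big(\mathbf r\times(\mathbf r\times\mathbf b)\big)\\
&+\frac1{2m^2}\,\boldsymbol\epsilon\cdot\Big[\Big(c_S^{em}\mathbf p-\frac{3\mathbf p^2\mathbf p}{4m^2}-\frac{k^2\{\mathbf p,z^2\}}{16}\Big)\times\mathbf S\Big]\\
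&+\frac{ik}{8m^3}\Big[\boldsymbol\epsilon\cdot\mathbf p+\{\mathbf S\cdot\mathbf b,\mathbf S\cdot(\mathbf p\times\hat{\mathbf k})\}\Big]+O(v^5r).
\end{aligned}\tag{12}
$$

## 3 Results

### 3.1 The decay rate

Let $I_N=\int_0^\infty dr\,r^NR_{n'0}R_{n1}$. For a vector operator, $\langle\,\cdot\,\rangle$ denotes the reduced matrix element between eigenstates of the pNRQCD Hamiltonian, normalized so that $\langle\mathbf r\rangle=I_3$ at leading order. We define $R$ by $\langle\mathbf r\rangle^2=I_3^2(1+R)$.

For a pure S-wave final state and an orbital vector $\mathbf O$, the spin algebra gives

$$\langle i\mathbf S\times\mathbf O\rangle=\lambda\langle\mathbf O\rangle,\qquad\langle\{\mathbf S,\mathbf S\cdot\mathbf O\}\rangle=\tau\langle\mathbf O\rangle,\qquad\langle S_{12}\hat{\mathbf r}\rangle=2t\langle\hat{\mathbf r}\rangle .$$

Here $\lambda$ is the initial eigenvalue of $\mathbf L\cdot\mathbf S$, $\tau=2\mathbf S^2-2\lambda^2-\lambda$ and $t=(3\tau-2\mathbf S^2)/5$. The last column below is used in (13).

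| initial state | $\mathbf S^2$ | $\lambda$ | $\tau$ | $t$ | $\mu$ |
|---|---|---|---|---|---|
| $^1P_1$ | 0 | 0 | 0 | 0 | 0 |
| $^3P_0$ | 2 | $-2$ | $-2$ | $-2$ | 0 |
| $^3P_1$ | 2 | $-1$ | 3 | 1 | 1 |
| $^3P_2$ | 2 | 1 | 1 | $-1/5$ | $9/5$ |

Let $k_\gamma$ be the photon energy in the rest frame of the initial state, and let $\bar M^2=(M_i^2+M_f^2)/2$. In the Breit frame $k=k_\gamma M_i/\bar M$ and $E_iE_f=\bar M^2-k^2/4$. The squared invariant amplitude is $4E_iE_fq^2k^2|\mathcal T_{fi}|^2$. Different multipoles do not interfere in the rate, so

$$
\boxed{\;\Gamma=\frac49\,\alpha_{em}e_Q^2k_\gamma^3\Big(1-\frac{k^2}{16m^2}\Big)\Big[\langle\boldsymbol{\mathcal D}\rangle^2+\mu\,\frac{k^2I_3^2}{16m^2}\Big]\big(1+O(v^5)\big).\;}\tag{13}
$$

The $\mu$ term is the square of the leading M2 amplitude, Eq. (20). The operator $\boldsymbol{\mathcal D}$ is the E1 projection of $\mathcal T$. It is obtained by replacing $\epsilon^j$ with $\frac32(\delta^{ij}-\hat k^i\hat k^j)$ and averaging over $\hat{\mathbf k}$. With $\mathbf C=-\frac12[\mathbf L^2,\mathbf r]$, the main averages are

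$$
\boldsymbol\epsilon\cdot\mathbf r\,z^{2n}\to\frac{3r^{2n}\mathbf r}{(2n+1)(2n+3)},\qquad\mathbf S\cdot\mathbf b\,z^{2n+1}\to\frac{3r^{2n}\,\mathbf S\times\mathbf r}{2(2n+3)},\qquad\{z^{2n+1},\mathbf b\cdot\mathbf L\}\to-\frac{3i\,r^{2n}\mathbf C}{2n+3}.
$$

They give

$$
\boldsymbol{\mathcal D}=\mathbf r-\frac{k^2r^2\mathbf r}{120}-\frac{k\,\mathbf C}{12m}-\frac{c_F^{em}k}{4m}\,i\mathbf S\times\mathbf r+\frac{c_S^{em}}{2m^2}\,\mathbf p\times\mathbf S+(\text{rows 1–9 of the table below}).\tag{14}
$$

We simplify the spin-orbit term with $\langle[h,\mathbf r\times\mathbf S]\rangle=-k\langle\mathbf r\times\mathbf S\rangle$, which holds up to relative order $v^4$. For $s=\mathbf S\cdot\hat{\mathbf r}$ one has $[s^2,\mathbf r\times\mathbf S]=ir(\{s,\mathbf S\}-2\hat{\mathbf r}s^2)$. Equation (2) then gives

$$
\frac{\langle\mathbf p\times\mathbf S\rangle}{2m^2}=\frac k{4m}\langle i\mathbf S\times\mathbf r\rangle+\Big\langle\frac{(\mathbf p^2\mathbf p+ma\,\mathbf w)\times\mathbf S}{4m^4}-\frac{3a(\lambda^2-t)\,\hat{\mathbf r}}{8m^3r^2}\Big\rangle.\tag{15}
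$$

The last bracket is row 10 of the table. Also $\langle\mathbf C\rangle$ differs from $\langle\mathbf r\rangle$ only through the D-wave admixture of the final state, which gives row 11. Therefore, for all $n\neq n'$,

$$
\boxed{\;\langle\boldsymbol{\mathcal D}\rangle=\langle\mathbf r\rangle\Big(1-\frac k{12m}+\frac{\kappa\lambda k}{4m}\Big)-\frac{k^2}{120}\langle r^2\mathbf r\rangle+\langle\boldsymbol{\mathcal D}_4\rangle,\;}\tag{16}
$$

where $\boldsymbol{\mathcal D}_4$ is the sum of the following operators. Rows 1–10 are evaluated with Coulomb wave functions.

| | operator | value for $2P\to1S$, in units of $I_3a^4/4096$ |
|---|---|---|
| 1 | $k^4r^4\mathbf r/22400$ | $\frac65$ |
| 2 | $\frac k{12m}\big[\big(\frac{3k^2r^2}{200}+\frac a{2mr}\big)\mathbf C+\frac{\{\mathbf p^2,\mathbf C\}}{4m^2}\big]$ | $\frac95+6+1$ |
| 3 | $\frac k{4m}\big[\big(\frac{k^2r^2}{40}-\frac a{4mr}\big)i\mathbf S\times\mathbf r+\frac{\{\mathbf p^2,\,i\mathbf S\times\mathbf r\}}{4m^2}\big]$ | $(9-9+3)\lambda$ |
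| 4 | $-\frac3{8m^4}\mathbf p^2\,\mathbf p\times\mathbf S$ | $-27\lambda$ |
| 5 | $-\frac{k^2}{160m^2}\{2r^2\delta^{ij}-r^ir^j,(\mathbf p\times\mathbf S)^j\}$ | $-\frac{15}2\lambda$ |
| 6 | $\frac{ik}{8m^3}\big[(1-\mathbf S^2)\mathbf p+\frac12\{\mathbf S,\mathbf S\cdot\mathbf p\}\big]$ | $9(1-\mathbf S^2+\frac\tau2)$ |
| 7 | first term of (9) | $48(1-3C_A/C_F)$ |
| 8 | second term of (9) | $36(2\mathbf S^2-1-\tau)-96\lambda$ |
| 9 | third term of (9) | $48+36\lambda$ |
| 10 | last bracket of (15) | $(18+48)\lambda-27(\lambda^2-t)$ |
| 11 | $\frac k{12m}(\mathbf r-\mathbf C)$ | $-\frac{17}3t$ |

### 3.2 The transitions $2P\to1S$

These are the transitions $\chi_{bJ}(1P)\to\Upsilon(1S)\gamma$ and $h_b(1P)\to\eta_b(1S)\gamma$. We measure lengths in units of $2/ma$, with radial variable $\rho$, and matrix elements in units of $I_3$. The radial functions are proportional to $e^{-\rho}$ and $\rho\,e^{-\rho/2}$. The photon energy is $k=3ma^2/16$, and

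$$\langle\hat{\mathbf r}\rho^N\rangle=\frac{(N+3)!}{24}\Big(\frac23\Big)^{N-1}.$$

Using $\langle1S|\mathbf p=-i\langle1S|\hat{\mathbf r}$ and the Schrödinger equation, we find

$$\langle\mathbf p\rangle=\langle\mathbf w\rangle=-\tfrac{3i}8,\qquad\langle\mathbf p^2\mathbf p\rangle=-\tfrac{9i}{32},\qquad\langle\{\mathbf p^2,\mathbf r\}\rangle=\tfrac14,\qquad i\langle[\mathbf p^2,X\mathbf p]\rangle=\tfrac34 .$$

The vector part of $\frac12\{r^ir^j,p^l\}$ is $\delta^{ij}y_1^l+\delta^{il}y_2^j+\delta^{jl}y_2^i$. Taking traces gives $\langle\mathbf y_1\rangle=-2i/3$ and $\langle\mathbf y_2\rangle=-i/6$.

In these units, with energies in units of $ma^2/2$, the tensor potential is $a^2S_{12}/16\rho^3$. It adds $h_DS_{12}\psi$ to the $1^3S_1$ state, and the F-wave part of $h_FS_{12}\psi$ to the $2^3P_2$ state. Substitution in the radial equations for $L=2$ and $L=3$ verifies that

$$
h_D=-\frac{a^2}{48}\Big(\frac1\rho+\frac13\Big),\qquad h_F=-\frac{a^2}{96}\Big(\frac1\rho+\frac1{10}\Big).\tag{17}
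$$

The D-wave part of $\langle\mathbf r\rangle$ is $t\eta$, where $\eta=2\langle h_D\mathbf r\rangle=-17a^2/576$. That of $\langle\mathbf C\rangle$ is $-2t\eta$. This completes the last column of the table. Its sum is

$$
\langle\boldsymbol{\mathcal D}_4\rangle=\frac{I_3a^4}{4096}\Big[79-144\frac{C_A}{C_F}+63\,\mathbf S^2-\frac{63}2\tau-27\lambda^2-\frac{51}2\lambda+\frac{64}3t\Big].\tag{18}
$$

For three colors, the bracket equals

$$
-245\ \ (^1P_1),\qquad-\frac{467}3\ \ (^3P_0),\qquad-\frac{581}3\ \ (^3P_1),\qquad-\frac{3109}{15}\ \ (^3P_2).\tag{19}
$$

For $a=0.5$, these terms change the rates by less than one percent.

### 3.3 Higher multipoles

Write the angular part of the initial triplet state as $\hat r^jT^{js}$, where $s$ is a vector spin index. The tensor $T$ is antisymmetric for $J=1$ and symmetric traceless for $J=2$. Let $\mathbf e$ be the final polarization. The three multipole structures are:

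- E1: $\epsilon_jT^{js}e_s$.
- M2: $\mathcal Q=-\frac i2\big[\hat k_jT^{js}(\mathbf b\times\mathbf e)_s+b_jT^{js}(\hat{\mathbf k}\times\mathbf e)_s\big]$. This is the matrix element of $\mathbf S\cdot\mathbf b\,z$, symmetrized in $\mathbf b$ and $\hat{\mathbf k}$.
- E3: $\mathcal Z$, the symmetric traceless part of $\mathbf e\otimes T$ contracted with $\boldsymbol\epsilon\otimes\hat{\mathbf k}\otimes\hat{\mathbf k}$.

List the initial helicities as $0,1$ for $J=1$ and $0,1,2$ for $J=2$. Relative to the E1 structure, $-2i\mathcal Q$ equals $(-1,1)$ and $(-3,-1,1)$, and $\mathcal Z$ equals $-\frac2{15}(6,-4,1)$. In the standard convention [2], a unit M2/E1 ratio corresponds to $(1,-1)$ and $\frac{\sqrt5}3(3,1,-1)$, and a unit E3/E1 ratio to $\frac13(6,-4,1)$.

The leading M2 amplitude is $-ic_F^{em}k\langle\mathbf r\rangle\mathcal Q/2m$. Corrections to the radial P- and S-wave functions cancel in its ratio to the E1 amplitude. The remaining relative corrections follow from (12) and (17), using the angular average

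$$3\,\overline{(e_s-3\hat r_s\,\hat{\mathbf r}\cdot\mathbf e)\,\hat r_l\hat r_j}=\tfrac25e_s\delta_{lj}-\tfrac35(\delta_{sl}e_j+\delta_{sj}e_l)$$

for the D-wave terms.

| origin | relative correction | in units of $a^2$ |
|---|---|---|
| $z^3$ and $\{\mathbf p^2,z\}$ | $-k^2\langle r^2\mathbf r\rangle/40-\langle\{\mathbf p^2,\mathbf r\}\rangle/4m^2$ | $-\frac3{64}-\frac1{64}$ |
| spin-orbit potential | $3a\langle\hat{\mathbf r}\rangle/20m$ | $\frac9{320}$ |
| $\{\mathbf p,z^2\}$ | $ik\langle\mathbf y_2\rangle/4m$ | $\frac1{128}$ |
| recoil | $-(1-2\lambda)k/8m$ | $-\frac3{128}(1-2\lambda)$ |
| D wave in $\mathbf S\cdot\mathbf b\,z$, minus $t\eta$ | $-\frac35(1-2\lambda)\eta$ | $\frac{17}{960}(1-2\lambda)$ |
| D wave in $\{z,\mathbf b\cdot\mathbf L\}$ | $\frac15(1-2\lambda)\eta$ | $-\frac{17}{2880}(1-2\lambda)$ |
| division by (16) | $k^2\langle r^2\mathbf r\rangle/120+k/12m$ | $\frac1{32}$ |

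The sum is $a^2\big[\frac3{640}-\frac{67}{5760}(1-2\lambda)\big]$. Up to relative order $\alpha_s^3$, the ratios for $2P\to1S$ are

$$
\boxed{\;\frac{M2}{E1}\bigg|_{J=1}=-\frac{c_F^{em}k}{4m}\Big(1-\frac{29}{960}a^2\Big),\qquad\frac{M2}{E1}\bigg|_{J=2}=-\frac3{\sqrt5}\,\frac{c_F^{em}k}{4m}\Big(1+\frac{47}{2880}a^2\Big).\;}\tag{20}
$$

Their quotient is $\frac{\sqrt5}3\frac{k_{J=1}}{k_{J=2}}\big(1-\frac{67}{1440}a^2\big)$. It is independent of $m$ and $\kappa$.

The E3 amplitude comes only from $-k^2\boldsymbol\epsilon\cdot\mathbf r\,z^2/24$, through P→D and F→S. The angular factor of each is $-\frac{36}{35}\mathcal Z$, and $\langle(h_D+h_F)\rho^3\hat{\mathbf r}\rangle=-91a^2/432$. The amplitude is therefore $-13a^4\mathcal Z/10240$, and

$$
\boxed{\;\frac{E3}{E1}\bigg|_{J=2}=\frac{13}{25600}\,a^4\,\big(1+O(\alpha_s)\big).\;}\tag{21}
$$

### 3.4 Comparison with earlier results and outlook

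Dropping terms of order $v^4$ from (13) and (16) gives

$$\Gamma=\frac49\alpha_{em}e_Q^2k_\gamma^3I_3^2\Big(1+R-\frac{k_\gamma^2I_5}{60I_3}-\frac{k_\gamma}{6m}+\frac{\kappa\lambda k_\gamma}{2m}\Big),$$

which is the result of [9, 10]. The leading terms of (20) agree with [5]. Applied to the couplings proportional to $\boldsymbol\Delta$, the rules of Section 2.5 reproduce the combination $-k^2r^2/24-5\mathbf p^2/6m^2$ found for hindered M1 transitions in [8]. This checks the sign and size of the recoil term.

The operator (7) does not appear in [9, 10], and at weak coupling it lies beyond their accuracy. The mixing effects in (20) and (21) were identified in [6]. Here they are computed from QCD and combined with all other terms of the same order.

Our results are restricted to weak coupling. A numerical prediction of the total widths at order $v^4$ still requires $R$ to that order and $\langle r^2\mathbf r\rangle$ to relative order $v^2$. Unitary transformations move terms between $\mathbf d$ and $R$, so $R$ must be computed in the scheme of Section 2. The two-loop Hamiltonian of [15] is matched on shell and would have to be converted first. The ratios (20) and (21) need no such input.
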